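\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Quant}{\operatorname{Quantile}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\qh}{\widehat{q}}

\title{\textsc{Off-policy conformal prediction\\ without the curse of horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Off-policy prediction asks for a set that will contain the outcome of one future run of a decision policy, using data collected under a different policy. Conformal methods for this task reweight or subsample trajectories. Their validity therefore depends on knowing or estimating the weights, and their effective sample size can decay exponentially with the horizon. When states and actions are finite, one can instead replay the logged transitions under the new policy and report a quantile of the replayed outcomes. We show that this plug-in rule is calibrated far more accurately than the outcome distribution can be estimated, and that long horizons do not degrade it. Given $n$ episodes from an unknown policy, the loss of coverage is $O(\Gamma\log^{3/2}(n)/n)$, where $\Gamma$ is the largest ratio between the probabilities with which the two policies visit a state--action pair at a given step. This bound holds for every function of the trajectory, and it involves neither the horizon nor the number of states. When every pair is sampled $n$ times, we determine the exact order of the worst-case coverage error, which is $\log n/(n\log\log n)$.
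\end{abstract}

\section{Introduction}\label{sec:intro}
Conformal prediction turns a sample of past outcomes into a prediction set for a future outcome, with a finite-sample guarantee that requires no model for the data \citep{vovk2005}. The guarantee rests on the past and future outcomes being exchangeable. This fails when a decision policy is about to be changed: the available records were generated by a \emph{behavior policy}, while the outcome of interest will be generated by a different \emph{target policy}. For example, a hospital may hold records of patients treated daily under one protocol, and may want an upper prediction limit for the total toxicity that the next patient will experience under another.

For a single decision, the problem can be handled by weighted conformal prediction \citep{tibshirani2019,taufiq2022,zhang2023}. For a sequence of $H$ decisions, the natural weight is a product of $H$ likelihood ratios, and its variance can grow exponentially in $H$. This is the \emph{curse of horizon} \citep{liu2018}. If the goal is to estimate the \emph{mean} outcome, it is well understood that the Markov property removes the curse, since only the marginal probabilities of visiting each state need to be comparable under the two policies \citep{liu2018,yin2020}. For prediction, the existing conformal methods \citep{zhang2023,foffano2023,gan2025} leave the corresponding question open: can the logged transitions be pooled across trajectories so as to keep the $1/n$ accuracy of conformal prediction, with no knowledge of the behavior policy and no penalty for the horizon?

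In this paper, we answer this question for finite state and action spaces. The method is the simplest one available. We simulate the target policy, drawing each transition from those that were logged at the same step, state and action, and we report a quantile of the simulated outcomes. The contribution lies in the analysis. Let $\rho$ be the largest ratio, over all step--state--action triples, between the probability that the target policy visits the triple and the number of times it was sampled. Standard arguments bound the coverage error by $\sqrt{\rho}$, or by $H\rho$. We prove that it is $O(\rho\log^{3/2}(1/\rho))$, provided each triple has polylogarithmically many samples. We also show that the error is not $O(\rho)$ in general, and we find its exact order when all sample sizes are equal.

\paragraph{Outline of paper.}
Section~\ref{sec:background} reviews conformal prediction and earlier work on off-policy prediction. Section~\ref{sec:setting} defines the model and the replay method, and works out what earlier techniques give for it. Section~\ref{sec:fixed} proves the main theorem for fixed sample sizes, and Section~\ref{sec:logged} treats logged episodes and repeated visits. Section~\ref{sec:discussion} lists what remains open. The appendix contains the remaining proofs and the lower bounds.

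\section{Background: conformal prediction for sequential decisions}\label{sec:background}

\subsection{Conformal prediction}
For a distribution function $F$, write $\Quant_\beta(F)=\inf\{t:F(t)\ge\beta\}$. We also write $F(B)$ for the mass that $F$ assigns to a set $B$. If scores $Y_1,\dots,Y_n,Y$ are exchangeable and $\qh$ is the $\lceil(1-\alpha)(n+1)\rceil$th smallest of $Y_1,\dots,Y_n$, then $\PP\{Y\le\qh\}\ge1-\alpha$. Taking $Y$ to be an outcome gives an upper prediction limit, and taking it to be the absolute error of a pretrained forecast gives an interval. Without the small correction to the level, the coverage is off by $O(1/n)$, even though the distribution of $Y$ can only be estimated to accuracy $1/\sqrt n$. This $1/n$ accuracy is the property that we seek to preserve.

\subsection{Off-policy prediction and the curse of horizon}
Weighted conformal prediction \citep{tibshirani2019} restores validity under a distribution shift whose likelihood ratio is known. With estimated weights, the usual guarantee loses a term proportional to their $L^1$ error \citep{lei2021}. \citet{taufiq2022} apply this method to contextual bandits. \citet{zhang2023} retain the logged trajectories whose actions match simulated ones, and also consider importance sampling. \citet{foffano2023} treat Markov decision processes by estimating the likelihood ratio of the return, and \citet{gan2025} treat infinite horizons, with coverage bounds that include the errors of an estimated return distribution and of estimated weights.

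These methods can accommodate large state spaces, which we do not. However, their guarantees either use trajectory-level weights or contain an estimation error at first order. To see the cost of trajectory-level weights, suppose that the behavior policy chooses uniformly between two actions and that the target policy is deterministic. Then only a fraction $2^{-H}$ of the logged trajectories receives any weight, even if there is just one state.

\paragraph{Estimating the distribution of the outcome.}
A second line of work estimates the distribution of the return itself \citep{chandak2021,huang2022,rowland2024}. A uniform bound on the error of an estimated distribution function does yield a coverage guarantee, but only at the rate $1/\sqrt n$.

\paragraph{An alternative approach: disjoint rollouts.}
\citet{mandel2016} place the logged transitions in one queue for each state--action pair, and run the target policy using each transition at most once. Until a queue is exhausted, this produces independent trajectories with the correct distribution. Ordinary conformal prediction applied to a prespecified number of such rollouts is valid, and already avoids the exponential cost above. The resulting set, however, depends on an arbitrary assignment of transitions to rollouts, which adds noise. For instance, take a sum of $H$ independent standard Gaussian rewards, each sampled $n$ times. At the $95\%$ quantile, the empirical distribution function of $n$ disjoint rollouts has variance $0.0475/n$. Averaging over all assignments reduces this to about $0.0106/n$ (letting $n\to\infty$ and then $H\to\infty$). The method that we study is this average, to which the exchangeability argument no longer applies.

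\section{Problem setting: a tabular decision process}\label{sec:setting}
Fix a horizon $H$ and finite sets of states and actions. A \emph{cell} is a triple $k=(h,s,a)$ consisting of a step, a state and an action, and $K$ denotes the number of cells. Each cell has an unknown distribution $P_k$ for its \emph{outcome}, which consists of a reward and a next state. No assumption is placed on the $P_k$'s.

The target policy is a known randomized Markov policy: the distribution of its action depends only on the current step and state. Started from a known state, it generates a trajectory
\[\tau=(k_1,Z_1,\dots,k_H,Z_H),\]
where $k_h$ is the cell visited at step $h$ and $Z_h\sim P_{k_h}$. (An unknown initial distribution can be included as one more cell.) Let $d_k$ be the probability that $\tau$ visits $k$. We wish to predict a score
\[Y=\sigma(\tau,U),\]
where $\sigma$ is any fixed measurable function and $U$ is an independent uniform variable, which may be used to break ties. The score need not be additive over time. It may be the total reward, the absolute error of a forecast of the total reward, or the largest cumulative loss along the way. Only the ordering of scores matters below, so we also allow the value $+\infty$.

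\subsection{Prediction by replay}\label{sec:method}
Suppose for now that the data set $D$ consists of $n_k\ge1$ outcomes for each cell $k$, where the $n_k$'s are fixed:
\begin{equation}\label{eqn:data}
Z_{k,1},\dots,Z_{k,n_k}\stackrel{\textnormal{iid}}{\sim}P_k,\qquad\textnormal{independently across cells.}
\end{equation}
Write $\nmin=\min_kn_k$. A \emph{replay} runs the target policy and, on reaching a cell $k$, takes as its outcome the entry $Z_{k,i}$ with $i$ uniform on $[n_k]=\{1,\dots,n_k\}$. Let $\Fh$ be the distribution function of the score of a replay, conditional on $D$. The prediction set is
\begin{equation}\label{eqn:method}
\{y:y\le\qh\},\qquad\textnormal{where }\qh=\Quant_{1-\alpha}(\Fh).
\end{equation}
Each cell is visited at most once. Hence $\Fh$ is a multilinear function of the empirical distributions of the cells, and it is an unbiased estimate of the true distribution function $F$ of $Y$.

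In practice, one would simulate $J$ replays and use the $\lceil(1-\alpha)(J+1)\rceil$th smallest score. This has the same distribution as $\Quant_V(\Fh)$, for an independent Beta variable $V$ with $\E V\ge1-\alpha$. Our lower bounds on coverage hold at every level, so by conditioning on $V$ they apply to this version as well.

\paragraph{Comparing to weighted conformal prediction.}
When $H=1$, the rule~\eqref{eqn:method} gives each entry in cell $k$ the weight $d_k/n_k$. This is the group-weighted conformal method of \citet{bhattacharyya2024}, who prove that it loses at most $\max_kd_k/n_k$ in coverage. For general $H$, the corresponding quantity is the smallest $\rho$ for which
\begin{equation}\label{eqn:rho}
d_k\le\rho\,n_k\quad\textnormal{for all cells }k.
\end{equation}

\subsection{Long horizons: what prior techniques give}\label{sec:prior}
Three standard arguments apply to~\eqref{eqn:method}. First, one can bound the coverage error by $\E\sup_t|\Fh(t)-F(t)|$, but this can be of order $\sqrt\rho$ already for $H=1$. Second, one can exchange the $H$ outcomes of the test trajectory with $H$ entries of the data, and bound the resulting change in $\Fh$ by a total variation distance. Each entry carries a weight of about $\rho$, so this gives an error of order $H\rho$. Third, when the $n_k$'s are equal, the tail probability under $\Fh$ is essentially an average of conformal p-values, one for each way of forming disjoint rollouts. An average of p-values is valid up to a factor of two \citep{ruschendorf1982,vovk2020}, which gives coverage of about $1-2\alpha$.

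None of these gives nominal coverage at the rate $\rho$. The second is vacuous when $H\ge1/\rho$, for instance with a thousand episodes of a thousand steps each. In that regime, almost every replay may use one of the exchanged entries. Any improvement must therefore come from cancellation among the $H$ exchanges.

\section{Replay with fixed cell sizes}\label{sec:fixed}

\subsection{Theoretical guarantee}
Our main result shows that this cancellation always occurs.

\begin{theorem}[Coverage under fixed cell sizes]\label{thm:fixed}
There is a universal constant $C$ with the following property. Let the data be drawn as in~\eqref{eqn:data}, independently of the test trajectory. Suppose that $\rho\in(0,1/4]$ satisfies~\eqref{eqn:rho}, and that
\begin{equation}\label{eqn:nmin}
\nmin\ge C\big(\log^3(1/\rho)+\log K\big).
\end{equation}
Then, for every score function and every $\alpha\in(0,1)$,
\[\PP\{Y\le\qh\}\ge1-\alpha-C\rho\log^{3/2}(1/\rho)\qquad\textnormal{and}\qquad\PP\{Y<\qh\}\le1-\alpha+C\rho\log^{3/2}(1/\rho).\]
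\end{theorem}

If $Y$ has no atoms, the two probabilities agree, so the bound is two-sided. The horizon and the number of states enter only through the term $\log K$ in~\eqref{eqn:nmin}. Appendix~\ref{app:tight} shows that the error is not $O(\rho)$ in general, and that the theorem is false without some lower bound on $\nmin$.

The proof uses two lemmas. We record a replay by its \emph{path} $\gamma=(k_1,i_1,\dots,k_H,i_H)$, which lists the cells visited and the indices of the entries used. Given $D$, the path is a Markov chain. Let $\widehat d_k$ be the conditional probability that it visits $k$, and put $\widehat\rho=\max_k\widehat d_k/n_k$.

The first lemma is the main step. It concerns the effect of deleting the entries on one random path. Fix $r\in\{1,2\}$. If $r=1$, let $R_h=\{i_h\}$. If $r=2$, let $R_h=\{i_h,o_h\}$, where, given $\gamma$, the $o_h$'s are independent and $o_h$ is uniform on $[n_{k_h}]\setminus\{i_h\}$. For a function $f$ of a path, let $Tf$ be the expectation of $f(\gamma')$, where $\gamma'$ is a new replay in which the entries $R_h$ have been deleted from cell $k_h$ for every $h$. Thus $Tf$ is a random variable, determined by $\gamma$ and the $R_h$'s.

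\begin{lemma}[Deleting a path]\label{lem:delete}
There is a universal constant $c_1$ such that, for any fixed data set, any $r\in\{1,2\}$, and any $p\ge2$ with $\nmin\ge c_1p^3$, every function $f$ of a path satisfies
\[\|Tf-\E f\|_p\le c_1\,p^{3/2}\,\widehat\rho\,\|f\|_p.\]
All expectations and norms here are conditional on the data.
\end{lemma}

The second lemma says that replay does not inflate small probabilities.

\begin{lemma}\label{lem:parallel}
Suppose that $\rho\in(0,1/4]$ satisfies~\eqref{eqn:rho} and that $\nmin\ge6\log(K/\rho^5)$. Then $\PP\{\widehat\rho>5\rho\}\le\rho^4$. Moreover, for every fixed interval $I$ with $F(I)\le\rho$, we have $\PP\{\Fh(I)>17\rho\log(1/\rho)\}\le2\rho^3$.
\end{lemma}

Lemma~\ref{lem:delete} is proved in Section~\ref{sec:delete}, and Lemma~\ref{lem:parallel} in Appendix~\ref{app:proofs}. Step~1 of the following proof applies, along a trajectory, the within-group exchange argument of \citet{bhattacharyya2024}. Steps~2--4 take the place of the total variation bound used there.

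\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{Step 1: exchanging the test trajectory with a replay.}
Draw $D$, and then draw a replay with path $\gamma$, trajectory $\tau$ and score $Y$. No entry is read twice, so marginally $\tau$ is a trajectory of the true process. Given $(\gamma,\tau,U)$, the entries that were not read are still independent with their original distributions. Form $D^\circ$ by replacing the entry read in each visited cell $k$ with a fresh draw $Z'_k\sim P_k$. Then $D^\circ$ has the distribution~\eqref{eqn:data} and is independent of $(\tau,U)$. We may therefore regard $D^\circ$ as the data and $\tau$ as the test trajectory.

Let $\Fh$ and $\Fh^\circ$ be the replay distribution functions of $D$ and $D^\circ$, and let $\qh^{\,\circ}=\Quant_{1-\alpha}(\Fh^\circ)$. Suppose that
\begin{equation}\label{eqn:stable}
\PP\Big\{\sup_t|\Fh^\circ(t)-\Fh(t)|>\varepsilon\Big\}\le\delta.
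\end{equation}
Outside this event,
\[\Quant_{1-\alpha-\varepsilon}(\Fh)\le\qh^{\,\circ}\le\Quant_{1-\alpha+\varepsilon}(\Fh).\]
Both bounds are functions of $D$, and $Y$ has distribution $\Fh$ given $D$. Hence
\[\PP\{Y\le\qh^{\,\circ}\}\ge1-\alpha-\varepsilon-\delta,\qquad\PP\{Y<\qh^{\,\circ}\}\le1-\alpha+\varepsilon+\delta.\]
It remains to prove~\eqref{eqn:stable} with $\varepsilon=O(\rho\log^{3/2}(1/\rho))$ and $\delta=O(\rho)$.

\emph{Step 2: deleting entries.}
Fix a half-line $B$. For $r=1,2$, let $\Fh^{(r)}$ be the replay distribution of $D$ after the entries $R_h$ are deleted. If $f\in[0,1]$ is the probability, over $U$, that the score of a path lies in $B$, then $\E[f\mid D]=\Fh(B)$ and $Tf=\Fh^{(r)}(B)$. Put
\[p=4\log(1/\rho),\qquad\varepsilon_0=5e\,c_1p^{3/2}\rho.\]
We may assume $c_1\ge1$, so that $\varepsilon_0\ge\rho$. For large enough $C$, condition~\eqref{eqn:nmin} allows us to use both lemmas. On the event $\widehat\rho\le5\rho$, Lemma~\ref{lem:delete} and Markov's inequality bound the conditional probability of a deviation larger than $\varepsilon_0$ by $e^{-p}=\rho^4$. Thus
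\begin{equation}\label{eqn:deleted}
\PP\big\{|\Fh^{(r)}(B)-\Fh(B)|>\varepsilon_0\big\}\le2\rho^4,\qquad r=1,2.
\end{equation}

\emph{Step 3: inserting fresh entries.}
We next compare $\Fh^\circ$ with $\Fh^{(1)}$. Consider a visited cell $k=k_h$, and write $n=n_k$. Let $\mu$ be the empirical distribution of its $n-1$ entries that were not read. Let $W_k$ equal $Z'_k$ with probability $(n-1)/n$, and $Z_{k,o_h}$ otherwise, independently across the visited cells. Let $\widetilde F$ be the replay distribution obtained by deleting the entries $i_h$ and $o_h$ from each visited cell and inserting $W_k$.

Given $(\gamma,\tau)$, the variable $W_k$ is a draw from $P_k$ that is independent of the $n-2$ retained entries, just as $Z_{k,o_h}$ is. Therefore
\begin{equation}\label{eqn:samelaw}
\widetilde F(B)-\Fh^{(2)}(B)\ \stackrel{\textnormal{d}}{=}\ \Fh^{(1)}(B)-\Fh^{(2)}(B).
\end{equation}
Now condition on $D$, $\gamma$ and the $Z'_k$'s. The empirical distribution of the $n-2$ retained entries has conditional mean $\mu$. After $W_k$ is inserted, the conditional mean becomes
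\[\frac1{n-1}\Big((n-2)\mu+\frac{n-1}{n}\delta_{Z'_k}+\frac1n\mu\Big)=\frac{n-1}{n}\mu+\frac1n\delta_{Z'_k},\]
which is the empirical distribution of cell $k$ in $D^\circ$. The cells are randomized independently, and the replay distribution is multilinear. The left side of~\eqref{eqn:samelaw} thus has conditional mean $\Fh^\circ(B)-\Fh^{(1)}(B)$. By Jensen's inequality and~\eqref{eqn:deleted},
\[\E\big(|\Fh^\circ(B)-\Fh^{(1)}(B)|-2\varepsilon_0\big)_+\le\E\big(|\Fh^{(1)}(B)-\Fh^{(2)}(B)|-2\varepsilon_0\big)_+\le4\rho^4.\]
By Markov's inequality, $|\Fh^\circ(B)-\Fh^{(1)}(B)|>3\varepsilon_0$ with probability at most $4\rho^4/\varepsilon_0\le4\rho^3$. Using~\eqref{eqn:deleted} once more,
\begin{equation}\label{eqn:fixedB}
\PP\big\{|\Fh^\circ(B)-\Fh(B)|>4\varepsilon_0\big\}\le6\rho^3.
\end{equation}

\emph{Step 4: all thresholds.}
Let $t_j=\Quant_{j\rho}(F)$ for the integers $1\le j<1/\rho$. These points define at most $2/\rho$ half-lines $B$ of the form $(-\infty,t_j)$ or $(-\infty,t_j]$. They also split the rest of the line into at most $2/\rho$ intervals $I$, each with $F(I)\le\rho$. By monotonicity,
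\[\sup_t|\Fh^\circ(t)-\Fh(t)|\le\max_B|\Fh^\circ(B)-\Fh(B)|+\max_I\Fh(I).\]
A union bound with~\eqref{eqn:fixedB} and Lemma~\ref{lem:parallel} gives~\eqref{eqn:stable} with $\varepsilon=4\varepsilon_0+17\rho\log(1/\rho)$ and $\delta=16\rho^2$.
\end{proof}

\subsection{The effect of deleting a path}\label{sec:delete}
To prove Lemma~\ref{lem:delete}, we write $Tf-\E f$ as a martingale and separate a leading term from a remainder. The remainder is controlled by $Tg-\E g$ for a single vector-valued function $g$, with a small coefficient. We therefore prove the lemma for all vector-valued functions at once, which lets us absorb the remainder.

We use four standard facts. Let $\xi_h$ be martingale differences in a finite-dimensional Hilbert space with norm $|\cdot|$, let $s=(\sum_h\E[|\xi_h|^2\mid\textnormal{past}])^{1/2}$, and let $p\ge2$. The symbol $\lesssim$ hides universal constants.
\begin{enumerate}
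\item[(M1)] $\|\sum_h\xi_h\|_p\lesssim\sqrt p\,\|s\|_p+p\,\|\max_h|\xi_h|\|_p$ \citep[Theorem 4.1]{pinelis1994}.
\item[(M2)] $\|s\|_p\lesssim\sqrt p\,\|\sum_h\xi_h\|_p$ \citep{wang1991}.
\item[(M3)] $(\sum_h\|\xi_h\|_p^p)^{1/p}\le2\|\sum_h\xi_h\|_p$, by interpolation between $p=2$ and $p=\infty$.
\item[(M4)] If $v_h\ge0$ and the $\sigma$-fields $\mathcal G_h$ are decreasing, then $\|\sum_h\E[v_h\mid\mathcal G_h]\|_q\le q\,\|\sum_hv_h\|_q$ for $q\ge1$. This is the dual of Doob's maximal inequality. Its use on square functions goes back to \citet{stein1970}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
We may assume $\nmin\ge4$, so that $n_k-r\ge n_k/2$. Let $\mathcal N$ be the smallest constant for which $\|Tf-\E f\|_p\le\mathcal N\|f\|_p$ holds for all functions $f$ of a path with values in any finite-dimensional Hilbert space. There are finitely many paths, and every path that is possible after the deletions was possible before, so $\mathcal N<\infty$.

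Fix such an $f$, and let $\gamma_{<h}$ denote the first $h-1$ steps of a path. Define
\[\Delta_h(\gamma_{<h},k_h,i_h)=\E[f\mid\gamma_{<h},k_h,i_h]-\E[f\mid\gamma_{<h},k_h],\qquad v_h=\E\big[|\Delta_h|^2\mid\gamma_{<h},k_h\big].\]
The $\Delta_h$'s are among the differences of the martingale that reveals $k_1,i_1,k_2,i_2,\dots$ in turn. By (M2) and (M3),
\begin{equation}\label{eqn:budget}
\Big\|\Big(\sum_hv_h\Big)^{1/2}\Big\|_p\lesssim\sqrt p\,\|f\|_p,\qquad\Big(\sum_h\|\Delta_h\|_p^p\Big)^{1/p}\lesssim\|f\|_p.
\end{equation}
For each cell $k$, say at step $h$, and each $i\in[n_k]$, define a function of a path $\gamma'$ by
\[g_{k,i}(\gamma')=\mathbf 1\{k'_h=k\}\,\Delta_h(\gamma'_{<h},k,i).\]
Then $\sum_ig_{k,i}=0$. Collect these functions into one vector $g=(g_{k,i})$, with squared norm $|g|^2=\sum_kn_k^{-1}\sum_i|g_{k,i}|^2$. A path visits one cell at each step, so $|g|^2=\sum_hv_h$.

\emph{A martingale expansion.}
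Carry out the deletions one step at a time, for $h=1,\dots,H$. The deletion at step $h$ affects $\gamma'$ only if $k'_h=k_h$, and at that point the later steps are still unperturbed. Since $g_{k,i}$ depends only on $(\gamma'_{<h},k'_h)$, the expectation of $f(\gamma')$ changes by the average of $Tg_{k_h,i}$ over $i\notin R_h$. As $\sum_ig_{k,i}=0$, we obtain
\begin{equation}\label{eqn:expansion}
Tf-\E f=-\sum_{h=1}^H\frac1{n_{k_h}-r}\sum_{i\in R_h}Tg_{k_h,i}.
\end{equation}
Let $\mathcal H_h$ be generated by $\gamma_{<h}$, $k_h$ and $R_1,\dots,R_{h-1}$. For a cell $k$ at step $h$, the variable $Tg_{k,i}$ depends only on the deletions before step $h$, so it is $\mathcal H_h$-measurable. Given $\mathcal H_h$, each of the $r$ deleted indices is uniform on $[n_{k_h}]$. The terms of~\eqref{eqn:expansion} are therefore martingale differences.

Write $Tg=\E g+w$, and split the $h$th term of~\eqref{eqn:expansion} accordingly as $\xi_h+\xi'_h$. Both $\E g_{k,i}$ and $w_{k,i}$ sum to zero over $i$, so $(\xi_h)$ and $(\xi'_h)$ are each martingale differences.

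\emph{The leading term.}
We have $\E g_{k,i}=\widehat d_k\,u(k,i)$, where $u(k,i)=\E[\Delta_h\mid k_h=k,i_h=i]$. Hence
\[|\xi_h|\le2\widehat\rho\sum_{i\in R_h}|u(k_h,i)|.\]
By Jensen's inequality,
\[\|\xi_h\|_p\le4\widehat\rho\,\|\Delta_h\|_p,\qquad\E\big[|\xi_h|^2\mid\mathcal H_h\big]\le16\widehat\rho^{\,2}\,\E[v_h\mid k_h].\]
Let $\mathcal G_h$ be generated by $k_h,i_h,\dots,k_H,i_H$. These $\sigma$-fields decrease with $h$. Since $v_h$ is a function of $(\gamma_{<h},k_h)$, the Markov property gives $\E[v_h\mid k_h]=\E[v_h\mid\mathcal G_h]$. Applying (M4) with $q=p/2$, and then~\eqref{eqn:budget},
\[\Big\|\Big(\sum_h\E\big[|\xi_h|^2\mid\mathcal H_h\big]\Big)^{1/2}\Big\|_p\lesssim\widehat\rho\sqrt p\,\Big\|\Big(\sum_hv_h\Big)^{1/2}\Big\|_p\lesssim\widehat\rho\,p\,\|f\|_p.\]
Also $\|\max_h|\xi_h|\|_p\le(\sum_h\|\xi_h\|_p^p)^{1/p}\lesssim\widehat\rho\,\|f\|_p$. By (M1),
\begin{equation}\label{eqn:leading}
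\Big\|\sum_h\xi_h\Big\|_p\lesssim p^{3/2}\,\widehat\rho\,\|f\|_p.
\end{equation}

\emph{The remainder.}
By the Cauchy--Schwarz inequality,
\[|\xi'_h|^2\le\frac8{n_{k_h}^2}\sum_{i\in R_h}|w_{k_h,i}|^2\le\frac8{\nmin}\cdot\frac1{n_{k_h}}\sum_{i=1}^{n_{k_h}}|w_{k_h,i}|^2.\]
The right side is $\mathcal H_h$-measurable, and its sum over $h$ is at most $8|w|^2/\nmin$. This sum therefore bounds both $\max_h|\xi'_h|^2$ and $\sum_h\E[|\xi'_h|^2\mid\mathcal H_h]$. Since $w=Tg-\E g$, the definition of $\mathcal N$ and~\eqref{eqn:budget} give $\|w\|_p\le\mathcal N\|g\|_p\lesssim\mathcal N\sqrt p\,\|f\|_p$. By (M1),
\begin{equation}\label{eqn:remainder}
\Big\|\sum_h\xi'_h\Big\|_p\lesssim\frac{p^{3/2}}{\sqrt{\nmin}}\,\mathcal N\,\|f\|_p.
\end{equation}

Adding~\eqref{eqn:leading} and~\eqref{eqn:remainder} and taking the supremum over $f$, we find that
\[\mathcal N\le c\,p^{3/2}\widehat\rho+c\,p^{3/2}\nmin^{-1/2}\,\mathcal N\]
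for a universal constant $c$. If $\nmin\ge4c^2p^3$, the last term is at most $\mathcal N/2$, and so $\mathcal N\le2c\,p^{3/2}\widehat\rho$.
\end{proof}

\section{Replay with logged data}\label{sec:logged}

\subsection{Theoretical guarantee}
Now suppose that the data consist of $n$ i.i.d.\ episodes of the same decision process, with $n$ even. The behavior policy is unknown and may depend on the entire observed history of an episode. Let $b_k$ be the probability that a logged episode visits $k$, and define the concentrability coefficient
\[\Gamma=\max_{k:d_k>0}d_k/b_k\ \ge1.\]
This coefficient compares marginal probabilities only. In the one-state example of Section~\ref{sec:background} it equals $2$, whereas the trajectory-level likelihood ratio is $2^H$.

The cell sizes are now random, and they depend on the outcomes at earlier steps. To remove this dependence, we use a two-fold subsampling device similar to that of \citet{li2024}. Let $L=\lceil C'(\log^3n+\log K)\rceil$, where $C'$ is a large enough universal constant.
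\begin{enumerate}
\item \textbf{Cell sizes:} let $n'_k$ be the number of visits to $k$ in the first $n/2$ episodes, and set $n_k=\lfloor n'_k/2\rfloor$. Retain the cell if $n_k\ge L$.
\item \textbf{Entries:} for each retained cell, store the first $n_k$ outcomes observed there in the last $n/2$ episodes. If some retained cell has too few, return $\qh=+\infty$.
\item \textbf{Prediction:} compute $\qh$ as in~\eqref{eqn:method}, giving the score $+\infty$ to any replay that enters a cell that was not retained.
\end{enumerate}
The procedure does not require knowledge of the $b_k$'s or of $\Gamma$.

\begin{theorem}[Coverage with logged episodes]\label{thm:logged}
There is a universal constant $C$ such that, for every score function and every $\alpha\in(0,1)$, this procedure satisfies
\[\PP\{Y\le\qh\}\ge1-\alpha-\frac{C\,\Gamma\log^{3/2}n}{n}\]
and
\[\PP\{Y<\qh\}\le1-\alpha+\frac{C\,\Gamma\log^{3/2}n}{n}+\sum_{k:\,b_k<16L/n}d_k.\]
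\end{theorem}

The proof is in Appendix~\ref{app:proofs}. The lower bound on coverage contains neither $H$ nor $K$. The last term in the upper bound accounts for cells that the logs rarely or never reach, and that the procedure treats conservatively.

\subsection{Repeated visits and equal cell sizes}\label{sec:repeat}
If the dynamics do not change over time, it is natural to pool the data across steps, so that a cell is a state--action pair. A trajectory may then visit a cell many times. We now allow any finite collection of cells, and any known target policy, which may depend on the history. We assume only that a trajectory visits cell $k$ at most $m_k\ge1$ times, and that each visit produces a fresh draw from $P_k$. One can always take $m_k=H$.

In this setting, a replay draws the entries of each cell \emph{without replacement}. This matters: with replacement, a replay can repeat an entry when $m_k^2$ is of order $n_k$, and a score can detect the repetition. Define $\Fh$ and $\qh$ from these replays as before.

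\begin{theorem}[Coverage with repeated visits]\label{thm:repeat}
Let the data be drawn as in~\eqref{eqn:data}, and let $\rho=\max_km_k/n_k$. For every score function, every $\alpha\in(0,1)$ and every $x\in[\frac12,\frac1{32\rho}]$,
\[\PP\{Y\le\qh\}\ge1-\alpha-\eta\quad\textnormal{and}\quad\PP\{Y<\qh\}\le1-\alpha+\eta,\qquad\textnormal{where }\eta=\rho x+\Big(\frac e{2x}\Big)^x.\]
In particular, as $\rho\to0$, one can take $\eta=(1+o(1))\,\rho\log(1/\rho)/\log\log(1/\rho)$.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. This theorem does not benefit from small visit probabilities $d_k$, but it places no condition on the number of cells, and its constants are explicit. For example, $\rho=10^{-3}$ and $x=5.5$ give $\eta<0.006$. Running the method at level $\alpha-\eta$ gives coverage at least $1-\alpha$.

The lower bound on coverage also applies to a log collected by any adaptive strategy, including one long trajectory, with no mixing assumption. To see this, fix the $n_k$'s in advance, use the first $n_k$ outcomes at each cell, and return $+\infty$ if the log is too short. These outcomes can be regarded as the initial entries of independent i.i.d.\ lists, and returning $+\infty$ can only increase coverage.

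\subsection{Comparison to existing guarantees}
To compare the bounds, return to the model of Section~\ref{sec:setting} and suppose that every cell has $n$ entries. The arguments of Section~\ref{sec:prior} give coverage errors of order $1/\sqrt n$, $H/n$ and $\alpha$. Theorem~\ref{thm:repeat}, with $m_k=1$, gives
\[(1+o(1))\,\frac{\log n}{n\log\log n},\]
uniformly over horizons, state spaces, policies and scores. Proposition~\ref{prop:log} gives an example whose coverage falls short by a constant multiple of this amount. For each fixed $\alpha\le1/2$, the worst-case error is therefore of order exactly $\log n/(n\log\log n)$. Passing from one decision to arbitrarily many costs a factor of $\log n/\log\log n$, and no more.

\section{Discussion}\label{sec:discussion}
We have shown that, in a tabular decision process, a quantile of replayed outcomes retains the accuracy of conformal prediction up to logarithmic factors. The result needs no knowledge of the behavior policy and no structure in the score. The reason is that the entries on a single trajectory perturb the replay distribution in a way that forms a martingale, whose total variance does not grow with the horizon.

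Several questions remain. Our guarantees are marginal over the data and the test trajectory, and they rely on finite state and action spaces. We have not computed the constants in Theorems~\ref{thm:fixed} and~\ref{thm:logged}. We do not know whether the factor $\log^{3/2}(1/\rho)$ in Theorem~\ref{thm:fixed} can be lowered to match Proposition~\ref{prop:log}, or how far the requirement~\eqref{eqn:nmin} can be weakened. It would also be useful to avoid the subsampling in Theorem~\ref{thm:logged}, which uses only about a quarter of the logged transitions in the replay.

\appendix

\section{Additional results and calculations}

\subsection{Additional proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
We combine the queues of \citet{mandel2016} with the averaging argument that \citet{hoeffding1963} uses for U-statistics. Let $N=\lfloor1/(2\rho)\rfloor\ge1/(4\rho)$. Shuffle the entries of each cell independently, and run $N$ trajectories of the target policy in parallel, one step at a time. The $j$th request made to cell $k$ receives the entry in position $j$ of its shuffled list. We consider two versions of this run, which share all their randomness. In the \emph{cyclic} run, positions are reduced modulo $n_k$. In the \emph{ideal} run, each list is extended by fresh draws from $P_k$.

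In the cyclic run, the positions read at step $h$ do not depend on the shuffles at step $h$. Given $D$, each of the $N$ trajectories is therefore distributed as a replay. In the ideal run, no entry is read twice, so marginally the $N$ trajectories are i.i.d.\ copies of the test trajectory.

The two runs coincide on the event $\mathcal E$ that no cell $k$ receives more than $n_k$ requests in the ideal run. The number of requests to $k$ is $\textnormal{Binomial}(N,d_k)$, with mean at most $n_k/2$. By the Chernoff bound,
\[\PP(\mathcal E^c)\le Ke^{-\nmin/6}\le\rho^5.\]
Let $\beta=\PP(\mathcal E^c\mid D)$. By Markov's inequality, $\PP\{\beta>\rho\}\le\rho^4$. Since $\widehat d_k$ is the conditional mean of the fraction of cyclic trajectories that visit $k$, we have $\widehat d_k\le n_k/N+\beta$. Thus $\widehat\rho\le5\rho$ whenever $\beta\le\rho$.

Next let $X$ be the number of ideal trajectories with score in $I$. In the same way, $\Fh(I)\le\E[X\mid D]/N+\beta$. By Jensen's inequality,
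\[\E e^{\E[X\mid D]}\le\E e^X\le e^{N\rho(e-1)}\le e.\]
So $\E[X\mid D]\le1+3\log(1/\rho)$ with probability at least $1-\rho^3$. If also $\beta\le\rho$, then $\Fh(I)\le5\rho+12\rho\log(1/\rho)\le17\rho\log(1/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logged}]
Put $\rho=16\Gamma/n$. We may assume $\rho\le1/4$, since otherwise both bounds are trivial for large $C$. Note that $\log(1/\rho)\le\log n$.

Let $\mathcal A$ be the event that $n'_k\ge nb_k/4$ for every cell with $nb_k\ge16L$. Since $n'_k\sim\textnormal{Binomial}(n/2,b_k)$, the Chernoff bound gives $\PP(\mathcal A^c)\le Ke^{-L}$. On $\mathcal A$, every such cell has $n_k\ge nb_k/16\ge L$ and is retained. Any other retained cell has $n_k\ge L>nb_k/16$. Hence $d_k\le\rho n_k$ for all retained cells.

Generate the last $n/2$ episodes by reading outcomes from independent i.i.d.\ lists, one for each cell. Let $\qh^{\,*}$ be the threshold computed from the first $n_k$ entries of the list of each retained cell, whether or not these entries are actually read. Then $\qh\ge\qh^{\,*}$, with equality unless some retained cell is visited fewer than $n_k$ times in the last $n/2$ episodes.

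Such a shortage at $k$ requires that the total number $m$ of visits to $k$ be at least $2L$, and that $n'_k>2m/3$. Given $m$, the count $n'_k$ is hypergeometric with mean $m/2$. By Hoeffding's inequality, a shortage at some cell has probability at most $Ke^{-L/9}$. For large enough $C'$, both $Ke^{-L}$ and $Ke^{-L/9}$ are at most $1/n$.

Now condition on the first $n/2$ episodes, and assume that $\mathcal A$ holds. Modify the decision process so that every cell that was not retained leads deterministically to a new absorbing state. Give the score $+\infty$ to any trajectory that enters such a cell. Assign $\max\{L,\lceil1/\rho\rceil\}$ identical entries to each modified cell and each new cell. The new process has at most $2K$ cells, and the visit probabilities of the retained cells can only decrease. Conditions~\eqref{eqn:rho} and~\eqref{eqn:nmin} therefore hold, and the replay threshold of the new process is $\qh^{\,*}$. Theorem~\ref{thm:fixed} applies to its test score $Y^*$.

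Couple the two processes so that $Y^*=Y$ unless the test trajectory enters a cell that was not retained, in which case $Y^*=+\infty$. Since $Y\le Y^*$ and $\qh\ge\qh^{\,*}$, we obtain the first bound. On $\mathcal A$, the probability of entering such a cell is at most $\sum_{k:b_k<16L/n}d_k$. Adding this and the probability of a shortage gives the second bound.
\end{proof}

For Theorem~\ref{thm:repeat}, we need a deletion bound with Poisson tails. Its proof uses an exponential supermartingale as in \citet{freedman1975}, with the variance charged to a second moment that stays nonnegative.

\begin{lemma}\label{lem:poisson}
For $k\in[K]$, let $A_k$ be independent uniformly random $m_k$-subsets of $[n_k+m_k]$. Given these, let $A'_k$ be independent uniformly random $m_k$-subsets of their complements. Let $\rho=\max_km_k/n_k$, and let $f$ be a function of $A=(A_1,\dots,A_K)$ with values in $[0,1]$. Then, for $\frac12\le x\le\frac1{32\rho}$,
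\[\PP\big\{\E[f(A')\mid A]-\E f(A)\ge\rho x\big\}\le\Big(\frac e{2x}\Big)^x.\]
\end{lemma}

\begin{proof}
The range of $x$ implies $\rho\le1/16$. Subtract $\E f(A)$ from $f$. Then $f$ has mean zero and variance at most $1/4$, and it takes values in a subinterval of $[-1,1]$ of length one.

\emph{Deleting one element.}
Write $m=m_k$ and $n=n_k$. Let $B$ be a uniform $m$-subset of a pool of size $R\ge n+1$. For a function $\phi$ and an element $y$ of the pool, put
\[D_y\phi=\E[\phi(B)\mid y\notin B]-\E\phi(B)=-\frac{\Cov(\phi(B),\mathbf 1\{y\in B\})}{1-m/R}.\]
The covariance matrix of the indicators $\mathbf 1\{y\in B\}$ has largest eigenvalue $m(R-m)/(R(R-1))$. For uniform $y$, it follows that
\begin{equation}\label{eqn:oneelement}
\E_yD_y\phi=0,\qquad|D_y\phi|\le\rho\,(\max\phi-\min\phi),\qquad\E_y(D_y\phi)^2\le\frac{m\Var\phi}{(R-1)(R-m)}\le\frac{\rho^2\Var\phi}{m(1-\rho)}.
\end{equation}

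\emph{Two processes.}
Delete the elements of $A_1$ in random order, then those of $A_2$, and so on. Each deleted element is uniform on what remains of its pool. Suppose that $j$ elements of $A_k$ have been deleted. Let $B$ be a uniform $m$-subset of the current $k$th pool, and let $G$ be an independent tuple of uniform subsets of the pools after $k$. Let $g(B,G)$ be the average of $f$ over the subsets of the reduced pools before $k$, and put $\bar g(G)=\E_Bg(B,G)$. Define
\[X=\E_{B,G}\,g,\qquad Q=\Big(1-\frac jm\Big)\E_{B,G}\,g^2+\frac jm\,\E_G\,\bar g^2.\]
The values at $j=m$ agree with those at $j=0$ for the next pool. Initially, $X=0$ and $Q\le1/4$. At the end, $X=\E[f(A')\mid A]$ and $Q\ge0$.

Set
\[\lambda=\log(2x)\ge0,\qquad\theta=\lambda/\rho,\qquad\kappa=2e^\lambda,\]
so that $\kappa\rho\le1/8$. We claim that $e^{\theta X+\kappa Q}$ is a supermartingale.

\emph{One step.}
Let $t=(j+1)/m$ and $v=m^{-1}\E_G\Var_Bg$. Deleting the next element $y$ changes $\theta X+\kappa Q$ by $D_y\psi+V-\kappa v$, where
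\[\psi(B)=\E_G\big[\theta g+\kappa(1-t)g^2+2\kappa t\,\bar g\,g\big],\qquad V=\kappa t\,\E_G\big(D_yg(\cdot,G)\big)^2.\]
For fixed $G$, the expression inside the brackets is a Lipschitz function of $g\in[-1,1]$, with constant $\theta+2\kappa$. Put $b=\rho(\theta+2\kappa)\le\lambda+1/4$. By~\eqref{eqn:oneelement}, the variable $D_y\psi$ has mean zero, and
\[|D_y\psi|\le b,\qquad\E_y(D_y\psi)^2\le\frac{b^2v}{1-\rho},\qquad0\le V\le\kappa\rho^2\le\frac1{128},\qquad\E_yV\le\frac{\kappa\rho^2v}{1-\rho}.\]
Using $e^z\le1+z+(e^b-1-b)z^2/b^2$ for $z\le b$, we obtain
\begin{align*}
\E_ye^{D_y\psi+V}&\le\E_ye^{D_y\psi}+e^b\,\E_y(e^V-1)\\
&\le1+\frac{e^bv}{1-\rho}\Big(1+\frac{e^{1/128}}{128}\Big)\le1+2e^\lambda v\le e^{\kappa v}.
\end{align*}
This proves the claim. At the end of the deletions, then, $\E e^{\theta X}\le e^{\kappa/4}=e^x$. Markov's inequality gives $\PP\{X\ge\rho x\}\le e^{x-\lambda x}=(e/(2x))^x$.
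\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
Draw $m_k$ test outcomes for each cell in advance, to be used in order by the test trajectory. Pool them with the $n_k$ entries of that cell, and condition on the unordered pools. The test outcomes then occupy independent uniform subsets $A_k$ of the pools, in random order.

Let $F^{\textnormal{pool}}$ be the conditional distribution of $Y$. For a half-line $B$, let $f(A)$ be the probability that $Y\in B$, given the pools and $A$. A replay without replacement uses uniform subsets of the complements of the $A_k$'s, again in random order. Thus
\[F^{\textnormal{pool}}(B)=\E f(A),\qquad\Fh(B)=\E[f(A')\mid A].\]

Put $\varepsilon=\rho x$. For the first bound we may assume $1-\alpha-\varepsilon>0$. Take $t=\Quant_{1-\alpha-\varepsilon}(F^{\textnormal{pool}})$ and $B=(-\infty,t)$, so that $F^{\textnormal{pool}}(B)\le1-\alpha-\varepsilon$. By Lemma~\ref{lem:poisson}, except with probability $(e/(2x))^x$, we have $\Fh(B)<1-\alpha$, and hence $\qh\ge t$. Since $Y\le t$ with conditional probability at least $1-\alpha-\varepsilon$, the first bound follows.

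For the second bound we may assume $1-\alpha+\varepsilon<1$. Take $t=\Quant_{1-\alpha+\varepsilon}(F^{\textnormal{pool}})$ and $B=(-\infty,t]$, and apply the lemma to $1-f$. Except with probability $(e/(2x))^x$, we have $\qh\le t$. Since $Y<t$ with conditional probability at most $1-\alpha+\varepsilon$, the second bound follows.

Finally, for any fixed $\zeta>0$, the choice $x=(1+\zeta)\log(1/\rho)/\log\log(1/\rho)$ gives $(e/(2x))^x=\rho^{1+\zeta-o(1)}$. This proves the last assertion.
\end{proof}

\subsection{Can the guarantees be improved?}\label{app:tight}
For a single decision, the loss of coverage is at most $\rho$. Our first example shows that an additional factor is unavoidable for longer horizons, even with one state and one action.

\begin{proposition}\label{prop:log}
Fix $\alpha\in(0,1/2]$. For all large $n$, there is a decision process with $n_k=n$ for all cells, and a score function, for which
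\[\PP\{Y\le\qh\}=1-\alpha-(1-\alpha+o(1))\,\frac{\log n}{4n\log\log n}.\]
\end{proposition}

\begin{proof}
Let $H=\lfloor\log n/(4\log\log n)\rfloor$, with one state and one action. Let the rewards be i.i.d.\ $\textnormal{Bernoulli}(\theta)$, where $\theta\in(0,1/2)$ solves
\[(1-\theta)^H+\theta^H/2=1-\alpha.\]
A solution exists for large $H$, and $H\theta\to-\log(1-\alpha)$. In particular, $\theta^H=n^{-1/4+o(1)}$. Let $Y=0$ if all rewards are zero, $Y=1+U$ if all rewards are one, and $Y=3$ otherwise.

Let $\widehat\theta_h$ be the empirical mean at step $h$. Let $\mathcal E$ be the event that $|\widehat\theta_h-\theta|\le n^{-1/3}$ for all $h$, so that $\PP(\mathcal E^c)\le2He^{-2n^{1/3}}$. On $\mathcal E$,
\[\prod_h(1-\widehat\theta_h)=(1-\theta)^H+o(\theta^H),\qquad\prod_h\widehat\theta_h=(1+o(1))\theta^H.\]
Hence $\qh\in(1,2)$ on $\mathcal E$, and the coverage given the data equals
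\[(1-\theta)^H+\theta^H\cdot\frac{1-\alpha-\prod_h(1-\widehat\theta_h)}{\prod_h\widehat\theta_h}.\]
Given $\mathcal E$, the $\widehat\theta_h$'s are still i.i.d. Write $\E[\theta/\widehat\theta_1\mid\mathcal E]=1+\delta$. Apply the identity $(1+z)^{-1}=1-z+z^2/(1+z)$ with $z=(\widehat\theta_1-\theta)/\theta$, which is $o(1)$ on $\mathcal E$. This gives $\delta=(1+o(1))/(n\theta)$. Therefore
\begin{align*}
\PP\{Y\le\qh\mid\mathcal E\}-(1-\alpha)
&=(1-\alpha)\big[(1+\delta)^H-1\big]-\big[(1-\theta+\delta)^H-(1-\theta)^H\big]\\
&=H\delta\big[1-\alpha-(1-\theta)^{H-1}\big]+O(H^2\delta^2)\\
&=H\delta\big[\theta^H/2-\theta(1-\theta)^{H-1}\big]+O(H^2\delta^2)\\
&=-(1-\alpha+o(1))\,H/n.
\end{align*}
The contribution of $\mathcal E^c$ is $o(1/n)$.
\end{proof}

Our second example shows that a small value of $\rho$ alone does not give a bound that is free of the horizon.

\begin{proposition}\label{prop:nmin}
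For every integer $M\ge1$ and every $\alpha\in(0,1)$, there are decision processes with $n_k=1$ and $d_k\le1/M$ for all cells, for which $\PP\{Y\le\qh\}\to1/2$ as $H\to\infty$.
\end{proposition}

\begin{proof}
Use $M$ states. At the first step, the target policy chooses uniformly among $M$ actions, and afterwards it always takes one fixed action. Every transition leads to a uniformly random state, so each cell has $d_k\le1/M$. Let $Y$ be the last reward, which is uniform on $[0,1]$ and independent of everything else.

With one entry per cell, the stored transitions at the successive steps are independent uniformly random maps. Each such map is constant with probability $M^{1-M}$. With probability tending to one as $H\to\infty$, all replays therefore end in the same cell. In that case $\qh$ is the single reward stored in that cell, which is uniform on $[0,1]$ and independent of $Y$.
\end{proof}

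\end{document}
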